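\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\df}{\textbf}

\title{Composing Reversible Functions from Few Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reversible function of $n$ bits is a permutation of $\{0,1\}^n$. Call it a
\textit{block} if there is a bit that it neither reads nor changes. Selinger
showed that every even reversible function of $n\geq4$ bits is a product of
$9$ blocks that omit the first and the last bit in turn, and left the optimal
constant open. We prove that it is exactly $6$ for every $n\geq 8$. It remains
$6$ if each block must be an even permutation on its $n-1$ bits, where the
previous bound was $13$. Almost all even functions need exactly $4$ blocks. If
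a block may omit any bit, then $5$ suffice for large $n$; whether $4$ always do
is left open. We also prove Selinger's conjecture that the depth stays bounded
over larger alphabets, and find the order of the bound. The main tool is a
conjugacy criterion, which we satisfy by surgery on the cycles formed by two
matchings.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{0,1\}^n$ and $N=2^n$. Permutations of $X$ are composed from right to
left. An \df{$i$-block} is a permutation of $X$ that keeps bit $i$ unchanged,
and applies to the other bits a permutation $\alpha$ of $\{0,1\}^{n-1}$ that
does not depend on bit $i$. Thus it performs $\alpha$ twice, once on each of the
halves $x_i=0$ and $x_i=1$. It is an \df{even block} if $\alpha$ is even. Write
$G_i$ for the group of $i$-blocks and $E_i$ for the subgroup of even ones. Every
block is an even permutation of $X$, whatever the parity of $\alpha$.

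The \df{alternation depth} of an even permutation $\pi$ of $X$ is the least $d$
such that $\pi$ is a product of $d$ elements of $G_1\cup G_n$. See
Figure~\ref{f:circuit}. The \df{block depth} is defined in the same way, with
factors from $G_1\cup\dots\cup G_n$. Allowing only even blocks gives the
\df{even alternation depth} and the \df{even block depth}. Of these four
numbers, block depth is the smallest and even alternation depth the largest.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=.4cm]
\foreach \y in {0,...,4} \draw (0,\y)--(7,\y);
\foreach \x in {1,3,5}
  \filldraw[fill=blue!15] (\x-.3,-.35) rectangle (\x+.3,3.35);
\foreach \x in {2,4,6}
  \filldraw[fill=red!15] (\x-.3,.65) rectangle (\x+.3,4.35);
\node[left] at (0,4) {$x_1$};
\node[left] at (0,0) {$x_n$};
\end{tikzpicture}
\caption{A circuit made of six alternating blocks.}\label{f:circuit}
\end{figure}

Selinger \cite{selinger} discovered that these depths are bounded independently
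of $n$. For $n\geq4$ he bounded alternation depth by $9$ and even alternation
depth by $13$. Our main result determines the best constants.

\begin{theorem}\label{six}
Let $n\geq 8$. Every even permutation of $\{0,1\}^n$ has even alternation depth
at most $6$.
\end{theorem}

Six blocks may be needed, even or not, to move just three points.

\begin{prop}\label{lower}
Let $n\geq3$. A $3$-cycle on the points $00\cdots00$, $10\cdots00$ and
$00\cdots01$ is not a product of five elements of $G_1\cup G_n$.
\end{prop}

So for $n\geq8$ the largest alternation depth and the largest even alternation
depth both equal $6$. A typical permutation is easier than this $3$-cycle.

\begin{theorem}\label{four}
There is a constant $c>0$ such that, for all sufficiently large $n$, all four
depths equal $4$ for at least a proportion $1-e^{-cN}$ of the even permutations
of $\{0,1\}^n$.
\end{theorem}

Jiang, Sun, Sun, Wu and Xia \cite{jiang} introduced block depth. They bounded it
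by $7$ for $n\geq6$, and bounded even block depth by $10$ for $n\geq10$.
Theorem~\ref{six} improves both constants, and for large $n$ we can save one
more block.

\begin{theorem}\label{five}
For all sufficiently large $n$, every even permutation of $\{0,1\}^n$ has even
block depth at most $5$.
\end{theorem}

Hence the largest block depth is eventually $4$ or $5$. We have not been able to
decide which. The values of $n$ required by our proofs of Theorems~\ref{four}
and~\ref{five} are very large.

Finally, replace $X$ with a product $K\times Y\times L$ of finite sets. Let a
block be a permutation of $K\times Y$ or of $Y\times L$, extended by the identity
on the remaining factor, and define alternation depth as before. Selinger
\cite{selinger} conjectured that for large $Y$ the depth has a bound independent
of $Y$. This is true, and only the smaller outer factor matters.

\begin{theorem}\label{alphabets}
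Let $q=\min(|K|,|L|)\geq2$, and let $|Y|$ be sufficiently large in terms of $|K|$
and $|L|$. The largest alternation depth of an even permutation of
$K\times Y\times L$ lies between $q+1$ and $12q+13$. If $|K|$ or $|L|$ is odd,
the upper bound also holds for odd permutations.
\end{theorem}

\subsection*{Background}

Our plan comes from the work of Bereg, Holroyd, Nachmanson and Pupyrev
\cite[Section~4]{bhnp} on drawing permutations with few moves. Their matrix
gadget performs an arbitrary permutation $\alpha$ on one half of its input, at
the price of performing $\alpha^{-1}$ on the other. They place much weaker
gadgets between two matrix gadgets. The resulting equations are solvable exactly
when two permutations are conjugate, so the weak gadgets need only correct a
cycle type. A block ties two halves together in a similar way. We use blocks at
the ends of a product to reduce the problem to one about cycle types, and we
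correct these with small gadgets. In \cite{bhnp} the correction merges all
cycles into one. Our cycles carry directions on their edges, and we cut them into
short ones instead.

Conjugacy also appears in \cite{selinger} and \cite{jiang}. Both papers first
spend some blocks on making the permutation preserve a bit, and then use ordinary
cycle types. We avoid the first stage by working with a cycle type that makes
sense for every permutation. Selinger expected that his constants were not
optimal, and reported a lower bound of $5$ from a computer search with $n=4$. We
know of no improvement on the bounds of these two papers.

Several ingredients are standard. Our cycle type is a directed version of the
coset type of a pair of perfect matchings \cite[Section~VII.2]{macdonald}. The
fold of Section~\ref{ss:fold} is the familiar factorization of a cycle into two
reflections. Reserving a structure that can cancel any small error, as we do in
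Sections~\ref{s:six} and~\ref{s:four}, is in the spirit of the absorbing method
\cite{rrs}.

\subsection*{Further notation and conventions}

A \df{matching} on a finite set is a partition of it into ordered pairs. We draw
each as an edge directed from its \df{tail} to its \df{head}. A permutation that
preserves a matching acts in the same way on tails as on heads. So each of its
cycle lengths occurs an even number of times, and in particular it is even. Let
$M_i$ be the matching on $X$ whose edges change bit $i$ from $0$ to $1$. Its
stabilizer is $G_i$, and $E_i$ consists of the elements that permute its edges
evenly.

A \df{pair} $(A,B)$ consists of two matchings on the same set. Their union is a
disjoint union of \df{cycles}, with edges alternately from $A$ and $B$. The
\df{length} of a cycle is its number of $B$-edges. An isomorphism of pairs is a
bijection that takes first matching to first and second to second, respecting
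directions. The \df{type} of a cycle is its isomorphism class. A pair is
\df{doubled} if every type occurs in it an even number of times.

The \df{sign} of $(A,B)$ is the sign of any permutation that takes $A$ to $B$. It
is the product of the signs of the cycles, and reversing one edge changes it. We
name five types; see Figure~\ref{f:types}. A cycle of length $1$ has type $D$ if
its two edges have the same tail, and type $D'$ otherwise. For length $2$ we ask
whether the two edges of each matching point the same way around the cycle.
\[
\begin{array}{c|ccc}
\text{type}&A\text{-edges}&B\text{-edges}&\text{sign}\\ \hline
S&\text{opposite ways}&\text{opposite ways}&-\\
T&\text{opposite ways}&\text{same way}&+\\
U&\text{same way}&\text{opposite ways}&+
\end{array}
\]
Each row describes a single type. Type $D$ is positive and $D'$ is negative. A
cycle of type $S$ is called a \df{square}. It remains one if $A$ and $B$ exchange
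roles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth,
  a/.style={->,blue,shorten >=2pt,shorten <=2pt},
  b/.style={->,red,dashed,shorten >=2pt,shorten <=2pt}]
\draw[a] (0,0) to[bend left=45] (0,1);
\draw[b] (0,0) to[bend right=45] (0,1);
\node at (0,-.45) {$D$};
\draw[a] (1.7,0) to[bend left=45] (1.7,1);
\draw[b] (1.7,1) to[bend left=45] (1.7,0);
\node at (1.7,-.45) {$D'$};
\draw[a] (3.2,0)--(4.2,0); \draw[a] (3.2,1)--(4.2,1);
\draw[b] (3.2,0)--(3.2,1); \draw[b] (4.2,0)--(4.2,1);
\node at (3.7,-.45) {$S$};
\draw[a] (5.4,0)--(6.4,0); \draw[a] (5.4,1)--(6.4,1);
\draw[b] (5.4,0)--(5.4,1); \draw[b] (6.4,1)--(6.4,0);
\node at (5.9,-.45) {$T$};
\draw[a] (7.6,0)--(8.6,0); \draw[a] (8.6,1)--(7.6,1);
\draw[b] (7.6,0)--(7.6,1); \draw[b] (8.6,0)--(8.6,1);
\node at (8.1,-.45) {$U$};
\end{tikzpicture}
\caption{Five types. The first matching is solid and the second is dashed.}
\label{f:types}
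\end{figure}

Even blocks require one more invariant. No automorphism of a cycle of length at
least $2$ is a reflection, since a reflection either exchanges the two edges at a
point or reverses an edge. We may therefore fix a direction of travel on each
type, and all isomorphisms will respect it. Suppose that the edges of $A$ are
numbered $1,2,\ldots$, and likewise those of $B$. The \df{twist} of $(A,B)$ is the
parity, $0$ or $1$, of the permutation that sends the number of each $A$-edge to
the number of the next $B$-edge on its cycle. We fix a numbering of each $M_i$,
and give $\rho M_i$ the numbering carried over by $\rho$. A numbered pair is
\df{evenly doubled} if it is doubled, its number of negative cycles is a multiple
of $4$, its twist is $0$, and it has a cycle of length $1$.

\subsection*{Organization of the paper}

Section~\ref{s:gadgets} contains the conjugacy criterion and the gadgets.
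Theorem~\ref{six} is proved in Section~\ref{s:six}, using only
Sections~\ref{ss:criterion}--\ref{ss:squares}. The upper bounds in
Theorems~\ref{four}, \ref{five} and~\ref{alphabets} follow in
Sections~\ref{s:four}, \ref{s:five} and~\ref{s:alphabets}. The lower bounds come
last: Section~\ref{s:counting} has those obtained by counting, and
Section~\ref{s:lower} proves Proposition~\ref{lower}.

\section{Gadgets}\label{s:gadgets}

\subsection{Three blocks and one block}\label{ss:criterion}

When a block stands between two $i$-blocks, only its cycle types matter.

\begin{lemma}\label{criterion}
Let $i\neq j$, and let $\sigma,\rho$ be permutations of $X$. Then
$\sigma^{-1}\rho\in G_iG_jG_i$ if and only if $(\sigma M_i,\rho M_i)$ is doubled.
If this pair is evenly doubled, then $\sigma^{-1}\rho\in E_iE_jE_i$.
\end{lemma}

\begin{proof}
By applying $\sigma^{-1}$ we may assume that $\sigma$ is the identity. If
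$\rho=ghg'$ with $g,g'\in G_i$ and $h\in G_j$, then $g$ is an isomorphism from
$(M_i,hM_i)$ to $(M_i,\rho M_i)$. The former consists of identical pairs on the
halves $x_j=0$ and $x_j=1$, so it is doubled.

Conversely, suppose that $(M_i,\rho M_i)$ is doubled. Take half of the cycles of
each type, and copy them onto the set $x_j=0$ so that the first matching becomes
$M_i$. The second becomes $\alpha M_i$ for some permutation $\alpha$ of this set.
Let $h\in G_j$ perform $\alpha$ on both halves. There is an isomorphism $g$ from
$(M_i,hM_i)$ to $(M_i,\rho M_i)$. Then $g\in G_i$ and $ghM_i=\rho M_i$ as
unnumbered matchings, so $\rho=ghg'$ with $g'\in G_i$.

Now suppose that the pair is evenly doubled. The chosen half has an even number
of negative cycles, so $h\in E_j$. Exchanging two cycles of length $1$ and equal
type is an automorphism that transposes two edges of $M_i$. Composing with it if
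necessary, we can choose $g\in E_i$. For an edge $e$ of $M_i$, let $\theta(e)$ be
the image under $h^{-1}$ of the edge after $e$ in $(M_i,hM_i)$. The permutation
$\theta$ acts alike on the two halves, so it is even. The twist of
$(M_i,\rho M_i)$ is the parity of $(g')^{-1}\theta g^{-1}$ on the edges of $M_i$.
Since it is $0$, we get $g'\in E_i$.
\end{proof}

A single block has the following description. To \df{glue} an edge $e$ to another
edge $f$ is to replace them with two new edges, one from the tail of $e$ to the
tail of $f$, and one from the head of $e$ to the head of $f$. If all edges of a
matching are glued, two by two, we call the resulting matching a \df{gluing} of
it.

\begin{lemma}\label{glue}
Let $i\neq j$. Every gluing of $M_i$ equals $gM_j$ for some $g\in G_i$. If some
but not all edges of $M_i$ have been glued, the gluing can be completed so that
we may take $g\in E_i$.
\end{lemma}

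\begin{proof}
The matching $M_j$ is a gluing of $M_i$, and $G_i$ permutes the edges of $M_i$
arbitrarily. This proves the first claim. For the second, take any completion,
and suppose that it glues $e$ to $f$, where neither was glued before. If $g$ is
not an even block, follow it by the transposition of $e$ and $f$. The only effect
is that $f$ is now glued to $e$.
\end{proof}

\subsection{Fold}\label{ss:fold}

The next three gadgets take a pair $(A,B)$ and supply a third matching $R$, with
control over both $(A,R)$ and $(B,R)$.

\begin{lemma}\label{fold}
For every pair $(A,B)$ there is a matching $R$ such that all cycles of $(A,R)$
have type $D$, $D'$, $T$ or $U$, and all cycles of $(B,R)$ have type $D$, $T$ or
$U$.
\end{lemma}

\begin{proof}
Treat each cycle of $(A,B)$ separately. List its points in order as
$v_1,\ldots,v_{2\ell}$, with $v_{2\ell}$ and $v_1$ joined by an $A$-edge. For
$1\leq t\leq\ell$, let the $t$th edge of $R$ join $v_t$ and $v_{2\ell+1-t}$, as in
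Figure~\ref{f:fold}. These chords divide the polygon into faces
$F_0,\ldots,F_\ell$, with the $t$th chord between $F_{t-1}$ and $F_t$. The faces
of even index are the cycles of $(A,R)$, and the others are those of $(B,R)$.
Both end faces have length $1$, and the rest have length $2$.

For $t=\ell,\ldots,1$ in turn, direct the $t$th chord so that $F_t$ is positive.
The positive types of length at most $2$ are $D$, $T$ and $U$. The remaining face
$F_0$ has type $D$ or $D'$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,x=1.4cm,y=1.2cm]
\foreach \y in {0,1}{
  \draw[red,dashed] (1,\y)--(2,\y) (3,\y)--(4,\y);
  \draw[blue] (2,\y)--(3,\y);}
\draw[blue] (1,0) .. controls (0,0) and (0,1) .. (1,1);
\draw[blue] (4,0) .. controls (5,0) and (5,1) .. (4,1);
\foreach \x in {1,...,4}{
  \draw[dotted,very thick] (\x,0)--(\x,1);
  \node[above] at (\x,1) {$v_{\x}$};}
\foreach \x/\s in {1/8,2/7,3/6,4/5} \node[below] at (\x,0) {$v_{\s}$};
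\foreach \x/\s in {.65/0,1.5/1,2.5/2,3.5/3,4.35/4} \node at (\x,.5) {$F_{\s}$};
\end{tikzpicture}
\caption{Folding a cycle of length $4$. The edges of $R$ are dotted.}
\label{f:fold}
\end{figure}

\subsection{Balancer and sign gadget}\label{ss:squares}

These gadgets each occupy two squares of $(A,B)$. Each has several settings, and
also a \df{mirror} form in which $A$ and $B$ exchange roles.

For the \df{balancer}, identify the two squares with $\{1,2,3,4\}\times\{0,1\}$.
Do this so that $A$ has the edges $(v,0)\to(v,1)$, and $B$ equals $p_1$ on each of
the two layers, where
\[
p_1=\{1\to2,\ 3\to4\},\quad p_2=\{1\to3,\ 4\to2\},\quad p_3=\{1\to4,\ 2\to3\}.
\]
In setting $t\in\{1,2,3\}$, let $R$ be $p_t$ on layer $0$ and $p_{t+1}$ on layer
$1$, with indices modulo $3$.

\begin{lemma}\label{balancer}
Two balancers can be set so that, on their points, $(A,R)$ is doubled, and $(B,R)$
consists of an even number of cycles of type $D$ together with cycles of types
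$T$ and $U$, in numbers of any prescribed parities.
\end{lemma}

\begin{proof}
The permutation $(2\,3\,4)$ takes $p_t$ to $p_{t+1}$. Applied to both layers, it
preserves $A$ and takes each setting to the next. So $(A,R)$ has the same cycle
types in every setting, and is doubled on any two balancers.

By inspection, $(p_1,p_2)$ has type $T$ and $(p_1,p_3)$ has type $U$. In settings
$1$, $2$ and $3$, the cycles of $(B,R)$ therefore have types
\[
D,D,T;\qquad T,U;\qquad U,D,D.
\]
The choices $(1,1)$, $(2,3)$, $(1,2)$ and $(1,3)$ for the two settings give the
four possible pairs of parities.
\end{proof}

In the \df{sign gadget}, $R$ is obtained from $B$ by reversing some edges. There
are three settings. The last column below counts the negative cycles of the two
pairs.
\[
\begin{array}{l|ccc}
\text{edges reversed}&(A,R)&(B,R)&\text{negative}\\ \hline
\text{none}&S,S&D,D,D,D&(2,0)\\
\text{both in one square}&S,S&D,D,D',D'&(2,2)\\
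\text{one in each square}&T,T&D,D,D',D'&(0,2)
\end{array}
\]
In every setting both pairs are doubled, and $(B,R)$ has cycles of length $1$.

\begin{lemma}\label{sign}
Two sign gadgets can be set to contribute any prescribed even residues modulo $4$
to the numbers of negative cycles of $(A,R)$ and $(B,R)$. In the third setting,
changing which edge is reversed in one square alters the twist of $(A,R)$, but
alters neither the twist of $(B,R)$ nor the number of cycles of any type.
\end{lemma}

Here each edge of $R$ keeps its number when it is reversed.

\begin{proof}
Sums of two entries of the last column give all four possibilities. For the
second claim, note that the square becomes a cycle of type $T$ in $(A,R)$, and
that the two choices send its $R$-edges around it in opposite senses. So they give
opposite directions of travel. On a cycle of length $2$ this exchanges the
successors of the two $A$-edges. In $(B,R)$ the cycles concerned have length $1$,
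and no successor changes.
\end{proof}

\subsection{Cutter}

The last two gadgets are used when the new matching has to be a gluing. The
cutter takes the place of the fold.

\begin{lemma}\label{cutter}
Consider a graph that is a disjoint union of cycles. Suppose that an even number
of its edges, including at least one in each cycle, are directed and designated
as \emph{free}. Call the paths left after deleting the free edges \emph{arcs}.
Then the free edges can be glued, two by two, so that each resulting cycle
contains at most $12$ arcs.
\end{lemma}

\begin{proof}
Gluing two edges that point opposite ways around a cycle splits it in two, one
cycle for each of the portions between them. Gluing two that point the same way
keeps one cycle, and reverses one of the portions.

We first cut each cycle into cycles with at most $6$ arcs. Suppose that the
current cycle consists of an untouched stretch running from a free edge $e_1$ to a
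free edge $e_m$, and a \emph{return path} containing at most $4$ arcs. Here
$e_1,\ldots,e_m$ are the free edges of the stretch, in order. Initially the return
path is a single arc. If $m\leq3$, there are at most $6$ arcs and we stop.

Let $m\geq4$. If one of $e_1,e_2,e_3$ points the opposite way to $e_m$, glue it to
$e_m$. Otherwise glue $e_1$ to $e_3$, which turns $e_2$ around, and then glue $e_2$
to $e_m$. In both cases the cycle splits. One part contains the return path and at
most two further arcs, from those between $e_1$ and $e_3$. The other part consists
of the possibly empty stretch from $e_4$ to $e_{m-1}$, and a return path with at
most $4$ arcs. We continue with that part.

Now glue the remaining free edges within each of the short cycles, leaving at most
one in each. Finally glue the leftover edges two by two. Every final cycle takes
its arcs from at most two of the short cycles.
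\end{proof}

\subsection{Toggle}

Transposing two edges of $A$ alters a gluing of $A$ in two places, at their tails
and at their heads. A toggle lets us choose the two effects separately.

A \df{change} consists of a pair $(P,B)$ on a finite set, a tail $x$ of $P$, and a
head $y$ of $P$. To make the change is to replace $P$ with its image under the
transposition $(x\,y)$. The change is a \df{flip} if $x\to y$ is an edge of $P$,
and a \df{switch} otherwise. The ends of the $P$-edges at $x$ and $y$ are its
\df{active} points. It is \df{sparse} if no $B$-edge joins two active points.

Take two changes $(P_0,B_0,x_0,y_0)$ and $(P_1,B_1,x_1,y_1)$ on disjoint sets. Assume
that both are flips or both are switches, and that the second is sparse. Their
active points correspond under a bijection that takes $x_0$ to $x_1$, $y_0$ to
$y_1$, and $P_0$-edges to $P_1$-edges. The \df{toggle} for these changes is the
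following graph. Its $B$-edges are those of $B_0$ and $B_1$. It has an $A$-edge from
each active point of the first change to the corresponding point of the second. It
also has an $A$-edge from each inactive point $z$, of either change, to a new
\df{outer} point $z^*$.

\begin{lemma}\label{toggle}
A toggle is a disjoint union of alternating paths, whose ends are its outer points.
Its $A$-edges have a gluing that consists of $P_0$, $P_1$ and a matching on the outer
points. The transposition of the $A$-edges $x_0\to x_1$ and $y_0\to y_1$, applied to
this gluing, makes both changes and has no other effect.
\end{lemma}

\begin{proof}
Outer points have degree $1$, and every other point has one edge of each kind. A
cycle could therefore contain only active points. It would use a $B_1$-edge between
two of them, contrary to sparseness.

For each edge $z\to w$ of $P_0$ or $P_1$, glue the $A$-edge at $z$ to the $A$-edge at
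$w$. If $z$ and $w$ are inactive, this creates $z\to w$ and $z^*\to w^*$.
Corresponding edges of $P_0$ and $P_1$ on active points ask for the same gluing, which
creates both of them. Finally, the stated transposition of edges is the permutation
$(x_0\,y_0)(x_1\,y_1)$.
\end{proof}

We refer to this transposition as \df{operating} the toggle.

\section{Six alternating blocks}\label{s:six}

The fold leaves only a few parities wrong, and a fixed number of squares is enough to
repair them.

\begin{lemma}\label{fourteen}
Let $(A,B)$ be a positive numbered pair on $X$ with at least $14$ squares. There is a
numbered matching $R$ such that $(A,R)$ and $(B,R)$ are both evenly doubled.
\end{lemma}

\begin{proof}
Set aside $14$ squares, and define $R$ on the remaining set $Z$ by Lemma~\ref{fold}.
On $Z$, the pair $(A,B)$ is positive, because we removed an even number of negative
cycles. So is $(B,R)$, since all its cycles are. Hence $(A,R)$ is positive on $Z$, and
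has an even number of cycles of type $D'$. Each matching has $N/2-28$ edges in $Z$,
which is even, so each of the two pairs has an even number of cycles of length $1$
there. Thus only types $T$ and $U$ can occur an odd number of times.

Use eight of the squares for two balancers and two mirror balancers. By
Lemma~\ref{balancer}, they can be set to make both pairs doubled. Use two more for a
mirror sign gadget in its third setting, and the last four for two sign gadgets. Both
pairs are still doubled, and both have cycles of length $1$. By Lemma~\ref{sign}, we
can set the last two gadgets so that both numbers of negative cycles are multiples of
$4$.

Number the edges of $R$ arbitrarily. The choice in the mirror sign gadget lets us make
the two twists equal, again by Lemma~\ref{sign}. If both are $1$, exchange the numbers
of two edges of $R$.
\end{proof}

One further block creates the squares.

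\begin{proof}[Proof of Theorem~\ref{six}]
Let $\pi$ be even and put $B=\pi M_1$. We select edges of $B$ so that no two of them
meet the same edge of $M_n$. A cycle of $(M_n,B)$ of length $\ell\geq2$ supplies
$\lfloor\ell/2\rfloor\geq\ell/3$ such edges, and a cycle of length $1$ supplies one. The
total length is $N/2\geq128$, so we obtain at least $43$.

Classify each selected edge by bit $n$ of its tail, bit $n$ of its head, and whether its
cycle has length $1$. In the last case the two bits differ, so there are six classes.
Hence we can find $14$ disjoint couples $b,b'$ of selected edges, each couple within one
class.

For each couple, glue the $M_n$-edge at the tail of $b$ to the one at the tail of $b'$,
and do the same at the heads. If $b$ and $b'$ lie on cycles of length $1$, these two
instructions coincide; otherwise they concern four distinct edges. Since the bits agree,
the new edges include one from the tail of $b$ to the tail of $b'$, and one from the head
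of $b$ to the head of $b'$. These form a square with $b$ and $b'$.

At most $56$ edges of $M_n$ have been glued. By Lemma~\ref{glue} there is $g\in E_n$ such
that $(gM_1,\pi M_1)$ has $14$ squares. This pair is positive, since $g$ and $\pi$ are even
permutations of $X$. Take $R$ from Lemma~\ref{fourteen}, and let $\rho$ be the permutation
with $\rho M_1=R$ as numbered matchings. By Lemma~\ref{criterion}, both $g^{-1}\rho$ and
$\pi^{-1}\rho$ belong to $E_1E_nE_1$. Therefore
\[
\pi=g\,(g^{-1}\rho)\,(\pi^{-1}\rho)^{-1}\in E_nE_1E_nE_1E_nE_1. \qedhere
\]
\end{proof}

If the blocks need not be even, the sign gadgets can be omitted and eight squares suffice.
For $n=7$ we can select $22$ edges, and hence eight couples. So the largest alternation
depth is $6$ for $n=7$ as well.

\section{Four blocks for most permutations}\label{s:four}

A \df{pattern} is a path whose edges are directed arbitrarily and labelled alternately $A$
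and $B$. A pair \df{contains} it if a copy, with the same labels and directions, occurs as
a path in one of the cycles. It turns out that a single pattern guarantees depth $4$,
however the rest of the permutation behaves.

\begin{prop}\label{pattern}
There is a pattern $W$, independent of $n$, with the following property. If $i\neq j$,
$\pi$ is even, and $(M_i,\pi M_j)$ contains $W$, then $\pi\in E_iE_jE_iE_j$.
\end{prop}

\begin{proof}
We begin by listing finitely many toggles. Call a set $\Sigma$ of types \emph{admissible}
if its members have length at most $24$, their total length is even, and an even number of
them are negative. For such a set, form a pair $(P^0,B^0)$ with one cycle of each type in
$\Sigma$, and four further cycles of type $D$.

The transpositions that exchange a tail of $P^0$ with the head of a different edge form a
connected graph, since $P^0$ has at least three edges. They therefore generate the symmetric
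group. If $t$ is one of them, then $\sigma tP^0$ arises from $\sigma P^0$ by a switch, for any
$\sigma$. So there is a sequence of switches
\[
P^0,\ P^1,\ \ldots,\ P^m=B^0 .
\]
Each switch changes the sign, and $(P^0,B^0)$ is positive, so $m$ is even.

Fix one sparse switch $c$, for instance on two opposite $P$-edges of a cycle of length $4$.
For $1\leq s\leq m$, list a toggle whose first change turns a copy of $(P^{s-1},B^0)$ into
$(P^s,B^0)$, and whose second change is a copy of $c$. Consider the effect of operating these
$m$ toggles on the number of cycles of each type, modulo $2$. The copies of $c$ cancel, as $m$
is even. The other effects telescope to the difference between $(P^0,B^0)$ and the doubled pair
$(B^0,B^0)$. So the parity changes for exactly the types in $\Sigma$. We list such toggles for
every admissible $\Sigma$.

We list three more. Let $f$ be the flip, in a square, of the $P$-edge joining the two tails of
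$B$. Let $f'$ be the flip of the other $P$-edge, and let $\bar f$ be the flip that undoes $f$.
All three are sparse. We take the toggles for $(f,\bar f)$, $(f,f)$ and $(f,f')$. In the first,
we add an inactive cycle of type $D$ to one of the changes.

Take two copies of every listed toggle. By Lemma~\ref{toggle}, they form a disjoint union of
paths. Join these into one pattern $W$ by inserting three edges labelled $B,A,B$ between
consecutive paths, and add a $B$-edge followed by an $A$-edge at each end. The added edges have
arbitrary directions. Every outer point is now joined by a $B$-edge to an $A$-edge that belongs
to no toggle.

Suppose that $(A,B)=(M_i,\pi M_j)$ contains $W$. Glue the $A$-edges of the toggles as in
Lemma~\ref{toggle}, and call the other $A$-edges free. The non-outer points of the toggles now
lie on finished cycles, among which each type occurs an even number of times. On the other
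cycles, consecutive free edges are separated either by one $B$-edge, or by two $B$-edges and an
edge between outer points. Glue the free edges by Lemma~\ref{cutter}. We obtain a matching
$P=gM_j$, with $g\in G_i$, such that every type occurring an odd number of times in $(P,B)$ has
length at most $24$. The set $\Sigma$ of these types is admissible, because $N/2$ is even and
$(P,B)$ is positive. Operate one copy of each toggle listed for $\Sigma$. The pair is now doubled.

Operating a toggle multiplies $g$ on the left by a transposition of two edges of $M_i$. It remains
to correct the following vector in $\mathbb F_2^3$:
\[
\bigl(\text{parity of the block }g,\ \
\tfrac12\cdot\text{number of negative cycles},\ \ \text{twist}\bigr).
\]
Both $f$ and $f'$ turn type $S$ into type $U$, so each of the last three toggles keeps the pair
doubled. A flip changes the twist exactly when it reverses the direction of travel on its cycle.
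The flips $f$ and $\bar f$ agree in this respect. The flips $f$ and $f'$ disagree, since they leave
the $P$-edges running around the square in opposite senses. The three toggles thus add
\[
(1,0,0),\qquad(1,1,0),\qquad(1,1,1)
\]
to the vector, and some combination of them makes it zero.

The added cycles of type $D$ are still present. Hence $g\in E_i$ and $(gM_j,\pi M_j)$ is evenly
doubled. Lemma~\ref{criterion} gives $g^{-1}\pi\in E_jE_iE_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}, upper bound]
Let $\pi$ be a uniformly random permutation of $X$, so that $B=\pi M_n$ is a uniformly random
matching. Put $A=M_1$, and let $w$ be the number of $A$-edges in $W$. We make
$\lfloor N/(8w)\rfloor$ attempts to trace a copy of $W$, revealing edges of $B$ as we need them.
An attempt starts along an $A$-edge not yet visited. At each step it reveals the $B$-edge at the
current point. It continues only if this edge has the required direction, and leads to the required
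end of an unvisited $A$-edge.

At most $N/8$ of the $A$-edges are ever visited, so at least $3N/8$ are always available. Given the
past, the other end of a revealed edge is uniform among the other unmatched points, and its direction
is uniform and independent. Each step therefore succeeds with probability at least $3/16$. The
probability that all attempts fail is at most
\[
\bigl(1-(3/16)^w\bigr)^{\lfloor N/(8w)\rfloor}.
\]
This is exponentially small in $N$, and conditioning on $\pi$ being even at most doubles it. Now apply
Proposition~\ref{pattern}.
\end{proof}

\section{Five blocks in arbitrary positions}\label{s:five}

If we may choose the omitted bit, one block is enough to create the pattern $W$.

\begin{proof}[Proof of Theorem~\ref{five}]
Let $\pi$ be even. Each point $y$ has different partners in $\pi M_1$ and $\pi M_2$, so at least one of
them agrees with $y$ in some bit. Hence for some $j\in\{1,2\}$, at least $N/4$ edges of $B=\pi M_j$ have
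ends that agree in some bit. It follows that some half $H=\{x:x_k=\varepsilon\}$ contains at least
$N/(8n)$ whole edges of $B$.

Each point of $H$ lies on its own edge of $M_k$. Gluing two such edges joins their points in $H$, in
whichever direction we wish. Extend $W$ by a $B$-edge at each end. For large $n$ we can string edges of
$B$ in $H$ together into a copy of this pattern, with the new edges in the role of $A$-edges, and still
leave some edges of $M_k$ unglued.

Choose $i\notin\{j,k\}$. By Lemma~\ref{glue} there is $g\in E_k$ such that $(gM_i,\pi M_j)$ contains $W$.
So does the isomorphic pair $(M_i,g^{-1}\pi M_j)$. Proposition~\ref{pattern} now yields
$\pi\in E_kE_iE_jE_iE_j$.
\end{proof}

\section{Larger alphabets}\label{s:alphabets}

\begin{proof}[Proof of Theorem~\ref{alphabets}, upper bound]
By symmetry assume that $|K|=q$, and write $l=|L|$. Let $G$ and $H$ be the groups of blocks acting on
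$K\times Y$ and on $Y\times L$. Call $hgh^{-1}$ \emph{cheap} if $g\in G$ and $h\in H$. A product of $t$ cheap
permutations has depth at most $2t+1$, even if elements of $H$ are inserted between them.

A \emph{slice} is a set $\{s\}\times Y\times L$, and a \emph{fibre} is a set $K\times\{(y,z)\}$. The group $H$
permutes the fibres arbitrarily, so the following are cheap:
\begin{enumerate}[(a)]
\item an involution supported in one slice, whose number of transpositions is a multiple of $l$;
\item a permutation preserving every fibre, which uses each permutation of $K$ on a multiple of $l$ fibres.
\end{enumerate}
Call a permutation \emph{small} if the number of points that it moves is bounded in terms of $q$ and $l$.

By a standard consequence of K\"onig's edge-colouring theorem (see \cite{benes}), every permutation can be
written as $\pi=\sigma\mu\sigma'$, where $\sigma$ and $\sigma'$ preserve every slice and $\mu$ preserves every
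fibre. Resetting $\mu$ to the identity on fewer than $l\cdot q!$ fibres puts it in form (b). On each slice,
$\sigma$ and $\sigma'$ are products of two involutions, and discarding fewer than $l$ transpositions puts each
involution in form (a). Conjugates of small permutations are small. So $\pi=\kappa\delta$, where $\kappa$ is a
product of $4q+1$ cheap permutations and $\delta$ is small.

If $q$ and $l$ are both even, then all blocks are even permutations, so $\delta$ is even when $\pi$ is. Otherwise
some block obtained from a single transposition is small and odd. At the cost of one more factor in $\kappa$, we
may again assume that $\delta$ is even.

We next move the support of $\delta$ into one slice. As $Y$ is large, one involution of form (a) in each slice can
send the points of this support to points whose $Y$-coordinates are all distinct. One element of $G$ then brings
them into a common slice. This gives a product $\lambda$ of $q+1$ cheap permutations with $\lambda\delta\lambda^{-1}$
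supported in that slice.

A cycle of length $2a+1$ is a product of two involutions with $a$ transpositions each. A cycle of length $2a$ is a
product of involutions with $a$ and $a-1$ transpositions, in either order. An even permutation has an even number of
cycles of even length, so $\lambda\delta\lambda^{-1}$ is a product of two small involutions with equally many
transpositions. Adding the same disjoint transpositions to both puts them in form (a). Hence $\delta$ is a product of
$2q+4$ cheap permutations. Altogether we have used at most $6q+6$ factors, and the depth is at most $12q+13$.
\end{proof}

\section{Counting bounds}\label{s:counting}

\begin{proof}[Proof of Theorem~\ref{four}, lower bound]
A permutation of block depth at most $3$ lies in some $G_iG_jG_k$ with $i\neq j\neq k$. Each of these groups has order
$(N/2)!$. The intersections $G_i\cap G_j$ and $G_j\cap G_k$ have order $(N/4)!$, and their elements can be passed between
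adjacent factors. The proportion of even permutations with block depth at most $3$ is thus at most
\[
\frac{2n^3\,(N/2)!^3}{(N/4)!^2\,N!}
=2n^3\binom{N/2}{N/4}\Big/\binom{N}{N/2}
\leq 2n^3(N+1)\,2^{-N/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alphabets}, lower bound]
Let $m=|K||Y||L|$. Both groups of blocks have order at most $(m/q)!$, so at most $2\,(m/q)!^{\,q}$ permutations have depth
at most $q$. For large $m$ this is less than $m!/2$.
\end{proof}

\section{Worst case lower bound}\label{s:lower}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\pi$ be the $3$-cycle, and suppose that $\pi\in G_iG_jG_iG_jG_i$, where $\{i,j\}=\{1,n\}$. Let $\rho$ be the product of
the first three factors. Then $\rho$ and $\pi^{-1}\rho$ both lie in $G_iG_jG_i$. Put $A=M_i$, $B=\pi M_i$ and $R=\rho M_i$. By
Lemma~\ref{criterion}, both $(A,R)$ and $(B,R)$ are doubled.

We claim that these pairs are isomorphic. The matchings $A$ and $B$ agree except on the four points whose bits $2,\ldots,n-1$
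are zero, and there they differ even as undirected matchings. Cycles that avoid these four points are common to the two pairs.
The remaining set $Z$ carries one or two cycles of each pair. If it carries two cycles of $(A,R)$, then replacing $A$ with $B$
merges them. So in at least one pair, $Z$ is a single cycle. Its type occurs an odd number of times outside $Z$, and must
therefore occur inside $Z$ in the other pair too, where it fills $Z$. This proves the claim.

Let $\phi$ be an isomorphism from $(A,R)$ to $(B,R)$. Since $\phi$ preserves $R$, every cycle length of the permutation $\phi$
occurs an even number of times. Since $\phi A=\pi A$, we have $\phi=\pi g$ for some $g\in G_i$. Say that $g$ performs $\alpha$ on
each half. The three points moved by $\pi$ have the form $u_0,u_1,v_0$, where $u\neq v$ are strings of $n-1$ bits and the
subscript gives bit $i$. There are two cases.

Suppose that $u$ and $v$ lie in the same cycle of $\alpha$, of length $\ell$. Multiplying $g$ by $\pi$ splits the copy of this
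cycle through $u_0$ and $v_0$ into two nonempty parts, and joins one part to the copy through $u_1$. The lengths $\ell,\ell$
become $\ell-a,\ell+a$, for some $0<a<\ell$.

Suppose instead that $u$ and $v$ lie in different cycles, of lengths $\ell$ and $\ell'$. Multiplying by $\pi$ merges the three
cycles through $u_0$, $u_1$ and $v_0$. The lengths $\ell,\ell,\ell',\ell'$ become $2\ell+\ell',\ell'$.

In both cases we obtain two different lengths, while all other cycles of $\phi$ come in couples of equal length. So some length
occurs an odd number of times, a contradiction.
\end{proof}

\section*{Open problems}

\begin{enumerate}[1.]
\item Does every even permutation have block depth at most $4$ when $n$ is large? By Proposition~\ref{pattern}, a counterexample
$\pi$ must avoid one fixed pattern in all the pairs $(M_i,\pi M_j)$ with $i\neq j$.
\item What is the largest alternation depth for $4\leq n\leq6$, and the largest even alternation depth for $4\leq n\leq7$? Both are
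at least $6$.
\item Which permutations have alternation depth exactly $6$? Can the alternation depth be computed in time polynomial in $N$?
\item Suppose that $|K|=|L|=q$ and that $Y$ is large. Is the largest alternation depth $(1+o(1))q$ as $q\to\infty$?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{benes}
V.~E. Bene\v{s}.
\newblock {\em Mathematical Theory of Connecting Networks and Telephone Traffic}.
\newblock Academic Press, 1965.

\bibitem{bhnp}
S.~Bereg, A.~E. Holroyd, L.~Nachmanson, and S.~Pupyrev.
\newblock Representing permutations with few moves.
\newblock arXiv:1508.03674, 2015.

\bibitem{jiang}
J.~Jiang, X.~Sun, Y.~Sun, K.~Wu, and Z.~Xia.
\newblock Structured decomposition for reversible Boolean functions.
\newblock {\em IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst.}, 39, 2020.
\newblock arXiv:1810.04279.

\bibitem{macdonald}
I.~G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
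\newblock Oxford University Press, second edition, 1995.

\bibitem{rrs}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
\newblock A Dirac-type theorem for 3-uniform hypergraphs.
\newblock {\em Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{selinger}
P.~Selinger.
\newblock A finite alternation result for reversible boolean circuits.
\newblock {\em Sci. Comput. Program.}, 151, 2018.
\newblock arXiv:1604.02549.

\end{thebibliography}
\end{document}
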